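# Two oscillators: a short proof of the classification and stability of relative equilibria of two repelling particles on a sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Naranjo and Montaldi classified the relative equilibria of two repelling particles on a sphere and determined their linear stability for the cotangent potential. We give a self-contained proof that can be checked by hand. We write Newton's equations in a frame along the geodesic joining the particles. One differentiation then eliminates both the force and the masses, and at a relative equilibrium it leaves two harmonic oscillators. Their squared frequencies are $\omega^2(1\pm2\sin\theta_1\sin\theta_2)$, where $\omega$ is the angular speed and $\theta_j$ is the angle between particle $j$ and the axis. The same equations give the signature of the energy and both theorems on continuation through zero curvature.

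## 1. Results and earlier proofs

Two particles of masses $0<\mu_1\le\mu_2$ move on the complete simply connected surface of constant curvature $\kappa$. They interact through a smooth potential $V(q)$, where $q$ is their distance. Collisions and antipodal pairs are excluded. Put
$$\mu=\frac{\mu_1}{\mu_2},\qquad \delta=\frac{\mu_2-\mu_1}{\mu_2+\mu_1}\in[0,1).$$

A *relative equilibrium* (RE) is a motion along a one-parameter group of isometries. Equivalently, it is an equilibrium of the system reduced by orientation-preserving isometries. As in [1, 2], we count RE up to isometry, time reversal and exchange of equal masses.

On the unit sphere, an RE is *acute* if $q<\pi/2$ and *obtuse* if $q>\pi/2$. Stability refers to the reduced system on its four-dimensional symplectic leaf, which is a level set of the squared angular momentum. We call an RE *elliptic* if its four eigenvalues are purely imaginary, nonzero and simple. We call it *unstable* if it has a positive eigenvalue. Its *signature* is that of the Hessian of the energy on the leaf.

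The principal result of [1] consists of its Theorems 2.1 and 2.2. We state it together with its Proposition 2.3.

**Theorem 1.** *On the unit sphere, suppose that $V'<0$ on $(0,\pi)$.*

**(a)** *In every RE the particles lie on one meridian of the axis of rotation, in opposite hemispheres. Their angles $\theta_j\in(0,\pi/2)$ with the axis and the angular speed $\omega$ satisfy*
$$q=\pi-\theta_1-\theta_2,\qquad \tfrac12\mu_1\omega^2\sin2\theta_1=\tfrac12\mu_2\omega^2\sin2\theta_2=-V'(q).\tag{1}$$
*For each $q\ne\pi/2$ there is exactly one RE.*

**(b)** *If $\mu_1<\mu_2$, there is no RE with $q=\pi/2$. The smaller mass is nearer the axis in an acute RE, and the larger mass is nearer in an obtuse RE.*

**(c)** *If $\mu_1=\mu_2$, the RE with $q\neq\pi/2$ are isosceles: the axis is perpendicular to the radius midway between the particles. For $q=\pi/2$ there is exactly one right-angled RE for each $\theta=\min(\theta_1,\theta_2)\in(0,\pi/4]$. The two families meet in a pitchfork at $\theta=\pi/4$.*

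**(d)** *Let $V=\cot q$. The following table holds, where for distinct masses $q^\dagger\in(0,\pi/2)$ depends only on $\mu$.*

| Masses | RE | Type | Signature |
|---|---|---|---|
| any | obtuse | elliptic | $(++--)$ |
| equal | right-angled, $\theta\ne\pi/4$ | elliptic | $(++--)$ |
| equal | acute | unstable | $(+++-)$ |
| distinct | $q^\dagger<q<\pi/2$ | elliptic | $(++--)$ |
| distinct | $0<q<q^\dagger$ | unstable | $(+++-)$ |

**(e)** *The critical angle is $q^\dagger=\alpha^\dagger-\frac\pi2-\frac12\arcsin(\mu\sin2\alpha^\dagger)$, where $\alpha^\dagger$ is the unique solution in $(\pi/2,\pi)$ of*
$$\cos2\alpha=2\sin^2\alpha\,\sqrt{1-\mu^2\sin^22\alpha}.\tag{2}$$

We have corrected two sign misprints in the arXiv text of [1]. Its formula (2.2) has $V'$ in place of $-V'$, which would make $\omega^2$ negative. Its formula (2.4) has a plus sign under the square root, whereas its Remark 4.2 has the correct sign.

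We also prove the two remaining theorems of [1], its Theorems 4.1 and 5.1.

**Theorem 2.** *Fix $q>0$ and the masses, and let $\kappa$ range over $(-\infty,(\pi/2q)^2)$.*

**(a)** *Let $V_\kappa$ be a smooth family of potentials with $V_\kappa'>0$. There is a smooth family of RE of separation $q$ consisting of the rotation for $\kappa<0$, the circular Kepler motion for $\kappa=0$, and the acute attracting RE for $\kappa>0$.*

**(b)** *Let $V_\kappa=-\kappa U_\kappa$, where $U_\kappa$ is a smooth family with $U_\kappa'>0$. There is a smooth family of RE of separation $q$ consisting of the hyperbolic translation for $\kappa<0$, a free motion for $\kappa=0$, and the acute repelling RE for $\kappa>0$. In the free motion the particles have a common velocity, perpendicular to the line joining them, with squared magnitude $(\mu_1^{-1}+\mu_2^{-1})U_0'(q)/q$.*

In [1] the two motions with $\kappa<0$ are called the "elliptic" and "hyperbolic" RE, after the type of isometry.

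### Earlier proofs

The RE of attracting particles on the sphere go back to Borisov, Mamaev and Kilin [3]. The proof of Theorem 1 in [1] replaces one particle by its antipode and then quotes Theorems 4.1 and 4.3 and Proposition 4.4 of Borisov, García-Naranjo, Mamaev and Montaldi [2]. The work therefore lies in [2], which carries out a Poisson reduction, finds the equilibria of the reduced Hamiltonian and computes its Hessian. The Hessian is indefinite, so ellipticity needs a further analysis of the linearisation.

Arathoon [4] gave another route, which also covers the 3-sphere. He uses reduction by stages and invariant theory, and obtains the characteristic polynomial of an eight-dimensional linearisation with the aid of computer algebra. His treatment already yields explicit eigenvalues, so we do not claim their existence as new.

Theorem 2 is proved in [1] by Poisson reduction over a family of Lie groups, followed by the solution of a biquadratic equation. For the hyperbolic plane see also [5]. For nonlinear stability on the sphere, which we do not treat, see [2, 6]. For a general continuation method see [7].

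### What is new

The new ingredient is the exact identity (7) below, which holds along every solution and for every curvature. Its proof is one differentiation. It reduces the stability problem to a $2\times2$ matrix that does not contain the masses and whose eigenvectors are evident. The resulting eigenvalues satisfy
$$\lambda^2=-\omega^2(1\pm\sigma),\qquad \sigma=2\sin\theta_1\sin\theta_2=\cos q+\cos(\theta_2-\theta_1).\tag{3}$$
Thus $\lambda^2$ is automatically real, and every row of the table is decided by the sign of $1-\sigma$.

The proof needs no Poisson brackets, discriminant estimates or computer algebra, and it uses no result from [1]–[7]. The device of eliminating an inverse-square force by differentiation is classical in the Kepler problem, and a frame attached to the pair of particles is also used in [1, 2].

## 2. Newton's equations along the joining geodesic

Let $\sin_\kappa$ and $\cos_\kappa$ solve $y''+\kappa y=0$ with initial data $(0,1)$ and $(1,0)$ respectively. Write $S=\sin_\kappa q>0$ and $C=\cos_\kappa q$. Then
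$$S'=C,\qquad C'=-\kappa S,\qquad C^2+\kappa S^2=1.$$
For Theorem 1 only $\kappa=1$ is needed, and these are then the usual sine and cosine.

Let $\gamma(s,t)$ be the unit-speed geodesic with particle 1 at $s=0$ and particle 2 at $s=q(t)$. Let $e=\partial_s\gamma$, and let $n$ be the positive unit normal to $\gamma$ in the surface. Write the velocity of particle $j$ as $u_je+v_jn$. The numbers $(q,u_1,u_2,v_1,v_2)$ determine the state up to a unique orientation-preserving isometry, so they are coordinates on the reduced space.

Since $\partial_t\gamma$ is a Jacobi field and the geodesics have unit speed,
$$\partial_t\gamma=u_1e+J(s)\,n,\qquad J''+\kappa J=0,\qquad J(0)=v_1,\quad J(q)=v_2.$$
Put $a_1=J'(0)$ and $a_2=J'(q)$. Solving the equation for $J$ gives
$$Sa_1=v_2-Cv_1,\qquad Sa_2=Cv_2-v_1,\qquad a_2=Ca_1-\kappa Sv_1.\tag{4}$$
The quantity $J'^2+\kappa J^2$ does not depend on $s$, so we may set
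$$W=a_1^2+\kappa v_1^2=a_2^2+\kappa v_2^2.$$

With $D$ denoting the covariant derivative, we have $D_te=D_s\partial_t\gamma=J'n$ and $D_se=0$. Hence the frame at particle $j$ turns at rate $a_j$, and the acceleration of that particle is
$$(\dot u_j-a_jv_j)\,e+(\dot v_j+a_ju_j)\,n.$$
The forces on the two particles are $V'e$ and $-V'e$. The reduced equations are therefore
$$\dot q=u_2-u_1,\qquad \dot v_j=-a_ju_j,\qquad \dot u_1=a_1v_1+\frac{V'}{\mu_1},\qquad \dot u_2=a_2v_2-\frac{V'}{\mu_2}.\tag{5}$$

Suppose $V'(q)\ne0$. At an equilibrium the last two equations force $a_jv_j\neq0$, and then $\dot v_j=0$ forces $u_j=0$. So the RE are exactly the solutions of
$$u_1=u_2=0,\qquad -\mu_1a_1v_1=\mu_2a_2v_2=V'(q).\tag{6}$$
These conditions remain sufficient when $V'(q)=0$. An RE carries the whole geodesic with it, so the Killing field that generates it equals $Jn$ along $\gamma$.

## 3. The identity

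**Lemma.** *Suppose $V$ is a constant multiple of $C/S$. Then every solution of (5) satisfies*
$$\frac1{S^2}\frac{d}{dt}\big(S^2\dot u\big)=-Nu,\qquad u=\begin{pmatrix}u_1\\u_2\end{pmatrix},\qquad N=\begin{pmatrix}W&-2\kappa v_1^2\\-2\kappa v_2^2&W\end{pmatrix}.\tag{7}$$

*Proof.* Differentiate $Sa_1=v_2-Cv_1$, and use (5) and then the last formula in (4):
$$\frac d{dt}(Sa_1)=-a_2u_2+Ca_1u_1+\kappa Sv_1\dot q=-Ca_1\dot q+\kappa Sv_1(2u_2-u_1).$$
Since $\dot S=C\dot q$, this gives
$$\frac d{dt}(S^2a_1)=\kappa S^2v_1(2u_2-u_1),$$
which for $\kappa=0$ is Kepler's law of areas. By hypothesis $S^2V'$ is constant, so $S^2\dot u_1=(S^2a_1)v_1+\text{const}$. Therefore
$$\frac1{S^2}\frac d{dt}(S^2\dot u_1)=\kappa v_1^2(2u_2-u_1)-a_1^2u_1=-Wu_1+2\kappa v_1^2u_2.$$
Relabelling the particles sends $(u_1,u_2,v_1,v_2)$ to $(-u_2,-u_1,-v_2,-v_1)$ and gives the second row. ∎

Put $w=(q,v_1,v_2)$. The system (5) has the form $\dot u=F(w)$, $\dot w=G(w)u$. Its linearisation at an equilibrium $(0,w_0)$ is
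$$\Lambda=\begin{pmatrix}0&A\\B&0\end{pmatrix},\qquad A=DF(w_0),\quad B=G(w_0).$$

We never need the entries of $A$ or $B$. For any $u$, the solution through $(u,w_0)$ has $\dot u=0$ and $\ddot u=ABu$ at that instant. The lemma thus gives $AB=-N$, and the block determinant formula gives
$$\det(\lambda-\Lambda)=\lambda\det(\lambda^2+N)=\lambda\,(\lambda^2+W+2\kappa v_1v_2)(\lambda^2+W-2\kappa v_1v_2).\tag{8}$$

## 4. Proof of Theorem 1

Throughout this section $\kappa=1$.

### 4.1. Classification

At an RE the function $J$ is not identically zero. After reversing time if necessary, we can write it uniquely as
$$J(s)=\omega\sin(s+\theta_1),\qquad \omega>0,\quad 0\le\theta_1<\pi.$$
The rotation field $Jn$ vanishes at $s=-\theta_1$ and $s=\pi-\theta_1$. These points are therefore the poles of the rotation, and $\omega$ is its angular speed. With $\theta_2=\pi-q-\theta_1$ we have
$$v_j=\omega\sin\theta_j,\qquad a_1=\omega\cos\theta_1,\qquad a_2=-\omega\cos\theta_2,\qquad W=\omega^2.\tag{9}$$

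Substituting (9) in (6) gives (1). Since $V'<0$, both $\sin2\theta_j$ are positive. This forces $\theta_1\in(0,\pi/2)$. Then $\theta_2\in(-\pi/2,\pi)$, so it also forces $\theta_2\in(0,\pi/2)$. The particles thus lie on one meridian, in opposite hemispheres. Conversely, every solution of (1) with $\theta_j\in(0,\pi/2)$ gives an RE through (9).

Put $\varphi=\theta_2-\theta_1$. Equation (1) determines $\omega$ and requires $\mu_1\sin(q+\varphi)=\mu_2\sin(q-\varphi)$. Together with the range of the $\theta_j$, this says
$$\cos q\,\sin\varphi=\delta\sin q\,\cos\varphi,\qquad |\varphi|<\min(q,\pi-q).\tag{10}$$

If $q\ne\pi/2$, the unique solution is
$$\varphi=\arctan(\delta\tan q),$$
which lies in the required range because $0\le\delta<1$. For $\delta>0$ it is positive when $q$ is acute and negative when $q$ is obtuse. For $\delta=0$ it is zero, so the midpoint of the particles lies on the equator.

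If $q=\pi/2$, then (10) has no solution for $\delta>0$. For $\delta=0$ every $|\varphi|<\pi/2$ is a solution, and $\theta=\pi/4-|\varphi|/2$.

For equal masses the solution set therefore consists of the two segments $\varphi=0$ and $q=\pi/2$. They cross transversally, and exchange of the particles acts by $\varphi\mapsto-\varphi$. This is the pitchfork, which is vertical in the parameter $q$, as noted in [1]. Parts (a)–(c) are proved.

### 4.2. Stability

Now let $V=\cot q$. Put $s_j=\sin\theta_j$ and $I=\mu_1s_1^2+\mu_2s_2^2$. Let $L=\sum\mu_jx_j\times\dot x_j$ be the angular momentum, where $x_j\in\mathbb R^3$ are the positions, and let $K=|L|^2$.

At an RE the vector $L$ is both conserved and carried by the rotation. It therefore lies along the axis, and $K=I^2\omega^2>0$. Since $K$ is homogeneous quadratic in the velocities, $dK\neq0$. The tangent space to the leaf is $T=\ker dK$.

Since $K$ is conserved, $dK\circ\Lambda=0$. So $\Lambda$ induces zero on the line $\mathbb R^5/T$, which accounts for the factor $\lambda$ in (8). By (9), the four eigenvalues on $T$ are those in (3). As $\sigma>0$, we conclude:

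> The RE is elliptic if $\sigma<1$ and unstable if $\sigma>1$, where $\sigma=\cos q+\cos\varphi$.

The cases can now be read off.

- **Obtuse.** Here $\cos q<0$, so $\sigma<1$.
- **Right-angled, $\theta\ne\pi/4$.** Here $\sigma=\cos\varphi<1$.
- **Acute, equal masses.** Here $\sigma=1+\cos q>1$.
- **Acute, distinct masses.** As $q$ increases from $0$ to $\pi/2$, so does $\varphi=\arctan(\delta\tan q)$. Hence $\sigma$ decreases strictly from $2$ to $0$, and it equals $1$ at a unique angle $q^\dagger$.

This proves the stability statements in (d). It also gives a direct equation for the critical angle:
$$\cos q^\dagger+\frac1{\sqrt{1+\delta^2\tan^2q^\dagger}}=1.$$

### 4.3. The critical angle in the form (e)

Let $\mu<1$. Since $\sigma^2=2\sin^2\theta_1\,(1-\cos2\theta_2)$, the condition $\sigma=1$ is equivalent to
$$\cos2\theta_1=-2\sin^2\theta_1\cos2\theta_2.\tag{11}$$
The unique RE with $\sigma=1$ is acute, so it has $\theta_1<\theta_2$. Then $2\sin^2\theta_2>\sigma=1$, and so $\theta_2>\pi/4$.

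By (1), the RE with $\theta_2>\pi/4$ are parametrised bijectively by $\theta_1\in(0,\pi/2)$ through
$$\theta_2=\tfrac\pi2-\tfrac12\arcsin(\mu\sin2\theta_1).$$
Substitute this and put $\alpha=\pi-\theta_1$. Equation (11) becomes (2), which therefore has exactly one solution in $(\pi/2,\pi)$. The relation $q=\pi-\theta_1-\theta_2$ becomes the stated formula for $q^\dagger$.

### 4.4. Signature

Assume $\sigma\ne1$. By (9), the matrix $N$ has eigenvectors and eigenvalues
$$f_\pm=(s_1,\mp s_2),\qquad \nu_\pm=\omega^2(1\pm\sigma)\neq0.$$
Since $AB=-N$ is invertible, the image of $\Lambda$ is the four-dimensional space $\{(u,B\xi):u,\xi\in\mathbb R^2\}$. This image lies in $T$, so it equals $T$. In the coordinates $(u,\xi)$ the linearised flow is
$$\dot\xi=u,\qquad \dot u=-N\xi.$$

The energy $H=\frac12\sum\mu_j(u_j^2+v_j^2)+V$ is conserved, so $dH$ also vanishes on this image. Thus $dH=k\,dK$ at the RE for some $k$. Evaluating both sides in the direction that scales the velocities gives $I\omega^2=2kI^2\omega^2$. The Hessian of $H$ on the leaf is therefore the restriction to $T$ of the Hessian of $H-K/(2I)$.

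The component of $L$ normal to the plane of $\gamma$ is $\mu_1u_1+\mu_2u_2$. The length of its component in that plane depends only on $w$. So the Hessian on $T$ has the form $Q(u)+R(\xi)$, where $R$ is some quadratic form and
$$Q(u)=\mu_1u_1^2+\mu_2u_2^2-\frac{(\mu_1u_1+\mu_2u_2)^2}{I}.$$

We need not compute $R$ directly. The Hessian is conserved by the linearised flow. In terms of the associated bilinear forms, this says
$$R(\xi,u)=Q(N\xi,u).$$
Thus $N$ is symmetric with respect to $Q$. Since $\nu_+\neq\nu_-$, the vectors $f_+$ and $f_-$ are orthogonal for both $Q$ and $R$. In this basis the Hessian is diagonal, with entries
$$Q(f_+),\qquad \nu_+Q(f_+),\qquad Q(f_-),\qquad \nu_-Q(f_-).$$

Since $0<s_j<1$, we have $\mu_1s_1+\mu_2s_2>I$, and hence
$$Q(f_-)=I-\frac{(\mu_1s_1+\mu_2s_2)^2}{I}<0.$$
On the other hand, $Q$ is positive on the vector $(\mu_2,-\mu_1)$, so $Q(f_+)>0$. The signature is therefore $(++--)$ if $\sigma<1$ and $(+++-)$ if $\sigma>1$. This completes the proof of Theorem 1. ∎

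## 5. Proof of Theorem 2

For $\kappa<(\pi/2q)^2$, both $S$ and $C$ are positive and analytic in $\kappa$. Take $u=0$, $v_1>0$ and $v_2=rv_1$. By (4), condition (6) becomes
$$Cr^2-(1-\mu)r-\mu C=0,\qquad \mu_1v_1^2(C-r)=SV_\kappa'.\tag{12}$$

The roots of the quadratic have product $-\mu$. They therefore satisfy $r_-<0<r_+$ and are analytic in $\kappa$. At $\kappa=0$ they equal $-\mu$ and $1$. Evaluating the quadratic at $r=C$ gives
$$(C-r_-)(C-r_+)=C^2-1=-\kappa S^2.$$
So in the two cases of the theorem, (12) is solved by
$$\text{(a)}\quad r=r_-,\quad v_1^2=\frac{S\,V_\kappa'}{\mu_1(C-r_-)};\qquad\qquad \text{(b)}\quad r=r_+,\quad v_1^2=\frac{(C-r_-)\,U_\kappa'}{\mu_1S}.$$
Both expressions for $v_1^2$ are positive and smooth on the whole interval, including $\kappa=0$. They define smooth families of RE, which it remains to identify.

**Family (a).** Since $v_1v_2<0$, the function $J$ vanishes between the particles, and the motion is a rotation about that point. At $\kappa=0$ we have $\mu_1v_1+\mu_2v_2=0$, so the centre of mass is at rest and the motion is the circular Kepler motion.

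**Family (b).** For $\kappa<0$ we have $V_\kappa'>0$ and $v_1,v_2>0$, so (6) gives $a_1<0<a_2$. Hence $J'$ vanishes at some point between the particles. The Killing field has zero covariant derivative there, so it generates a hyperbolic translation. At $\kappa=0$ we have $v_1=v_2$ and $v_1^2=(\mu_1^{-1}+\mu_2^{-1})U_0'(q)/q$.

Finally, when $V_\kappa'\ne0$, each root gives at most one RE. For $\kappa<0$ these are the rotation and the translation just described. For $\kappa>0$ the numbers $C-r_\pm$ have opposite signs, so (12) has exactly one solution for each sign of $V_\kappa'$. Since $q\sqrt\kappa<\pi/2$, it is the acute attracting RE in (a) and the acute repelling RE in (b). ∎

For comparison, with $\mu_2=1$ the variables of [1] are
$$p=u_2,\qquad m_1=\mu u_1+u_2,\qquad m_2=\mu v_1+Cv_2,\qquad m_3=Sv_2.$$
This change of coordinates is invertible and smooth in $\kappa$. At $\kappa=0$, family (b) has $p=m_1=0$, $m_2=(1+\mu)m_3/q$ and $m_3^2=(1+\mu)qU_0'(q)/\mu$, exactly as stated in [1, Theorem 5.1].

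## References

1. L. C. García-Naranjo and J. Montaldi, *Attracting and repelling 2-body problems on a family of surfaces of constant curvature*, J. Dynam. Differential Equations 33 (2021); arXiv:1906.01070. Numbering refers to the arXiv text.
2. A. V. Borisov, L. C. García-Naranjo, I. S. Mamaev and J. Montaldi, *Reduction and relative equilibria for the two-body problem on spaces of constant curvature*, Celestial Mech. Dynam. Astronom. 130 (2018), 43; arXiv:1708.04610.
3. A. V. Borisov, I. S. Mamaev and A. A. Kilin, *Two-body problem on a sphere. Reduction, stochasticity, periodic orbits*, Regul. Chaotic Dyn. 9 (2004), 265–279.
4. P. Arathoon, *Singular reduction of the 2-body problem on the 3-sphere and the 4-dimensional spinning top*, Regul. Chaotic Dyn. 24 (2019); arXiv:1904.00801.
5. L. C. García-Naranjo, J. C. Marrero, E. Pérez-Chavela and M. Rodríguez-Olmos, *Classification and stability of relative equilibria for the two-body problem in the hyperbolic space of dimension 2*, J. Differential Equations 260 (2016); arXiv:1505.01452.
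6. J. Andrade, C. Vidal and C. Sierpe, *Stability of the relative equilibria in the two-body problem on the sphere*, Regul. Chaotic Dyn. 26 (2021), 402–438.
7. C. Stoica, *Continuation of Hamiltonian dynamics from the plane to constant-curvature surfaces*, arXiv:2604.13250 (2026).
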